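\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\NC}{{NC}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cover}{\lessdot}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\ncnbc}{ncnbc}

\title{A Short Proof of the Noncrossing\\ Broken Circuit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The noncrossing bond poset of a graph on $\{1,2,\dots,n\}$ consists of the noncrossing partitions whose blocks induce connected subgraphs. Farmer, Hallam, and Smyth proved an analogue of Whitney's broken circuit theorem for this poset: under either of two hypotheses, its M\"obius function and characteristic polynomial count noncrossing non-broken circuit sets. They treated one hypothesis with lattice theory and the other with lexicographic shellability.

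We give one short, self-contained proof for both cases. Each hypothesis forces the least edge of a noncrossing bond to cross no edge of that bond, and adding or deleting this edge verifies the M\"obius recursion. The proof also applies to graphs that satisfy neither hypothesis.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1932, Whitney~\cite{whitney} showed that the coefficients of the chromatic polynomial of a graph count, up to sign, its non-broken circuit (NBC) sets. Rota~\cite{rota} recast this as a formula for the M\"obius function of a geometric lattice, such as the bond lattice of a graph. Blass and Sagan~\cite{bs} extended the formula to all finite lattices by means of non-bounded below (NBB) sets, and Dohmen and Trinks~\cite{dt} later derived their theorem from Rota's crosscut theorem. One application in~\cite{bs} is to the noncrossing partition lattice of Kreweras~\cite{kreweras}, whose M\"obius function counts the NBC sets of the complete graph that have no crossing edges.

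Farmer, Hallam, and Smyth~\cite{fhs}, continuing~\cite{fh}, replaced the complete graph by an arbitrary graph $G$ and studied the resulting \emph{noncrossing bond poset} $\NC_G$. Their central result is a noncrossing version of Whitney's theorem. It comes with two alternative hypotheses and two separate proofs, neither of which covers all the graphs covered by the other. We know of no other proofs.

The first proof~\cite[Theorem 3.5]{fhs} is for upper crossing closed graphs. It shows that $\NC_G$ is a lattice, compares its joins with those of the bond lattice, identifies the NBB sets with the noncrossing NBC sets, and applies the Blass--Sagan theorem. The rank function is then found from a product decomposition. The second proof~\cite[Theorem 4.4]{fhs} constructs an EL-labeling and identifies its decreasing chains with the noncrossing NBC sets. It relies on Bj\"orner's results~\cite{bjorner} about geometric lattices and about the M\"obius function of an EL-labeled poset.

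In this article, we replace both proofs with a single argument that uses none of these steps and quotes no outside theorem. Only one consequence of either hypothesis matters: \emph{the least edge of a noncrossing bond crosses no edge of that bond}. It follows from each of them in a few lines (see Lemma~\ref{hypLem}). If we group edge sets by their connected components, instead of by their joins in $\NC_G$, this property lets us check the M\"obius recursion directly (see Theorem~\ref{mainThm}). The poset does not have to be a lattice, be shellable, or have a maximum element.

The cancellation we use is classical. The least edge is a cone point of the broken circuit complex (see Brylawski~\cite{brylawski}), and Blass and Sagan prove their theorem by adding or deleting a least atom in the M\"obius recursion~\cite[Theorem 1.1]{bs}. What is new here is the common hypothesis, together with the observation that under it this involution can be run on the noncrossing NBC sets themselves, with no lattice present.

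Section~\ref{structureSec} contains the definitions and one lemma about crossings, and Section~\ref{mobSec} proves the main theorem. The later sections are supplements. Section~\ref{labelSec} recovers the remaining assertions of~\cite[Theorem 4.4]{fhs}, Section~\ref{famSec} gives examples, including one outside both of the original hypotheses, and Section~\ref{openSec} poses a question.

\section{The Structure of Noncrossing Bonds}\label{structureSec}

Throughout, $G$ is a simple graph on $[n]=\{1,2,\dots,n\}$, and spanning subgraphs are identified with their edge sets. For $S\subseteq E(G)$, let $cc(S)$ be the number of components of $S$, isolated vertices included. Let $\cl{S}$ be the set of edges of $G$ whose two ends lie in the same component of $S$. Thus $S$ and $\cl{S}$ split $[n]$ into the same components. A set $H\subseteq E(G)$ is a \emph{bond} if $\cl{H}=H$, that is, if its components are induced subgraphs of $G$. In~\cite{fhs}, $\cl{S}$ is called the bond induced on $S$.

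An edge outside a bond joins two of its components. Consequently, for bonds $H$ and $H'$,
\begin{gather}
\cl{S}\subseteq H \iff S\subseteq H, \label{closureEq}\\
H\subsetneq H' \implies cc(H)>cc(H'). \label{ccEq}
\end{gather}

Place $1,2,\dots,n$ in order around a circle. Two disjoint pairs of vertices $ac$ and $bd$, which need not be edges, \emph{cross} if $b$ and $d$ lie on different arcs between $a$ and $c$. This relation is symmetric. A bond is \emph{crossing} if a pair of vertices from one component crosses a pair from another, and \emph{noncrossing} otherwise. A noncrossing bond may contain two crossing edges, but they must lie in the same component. The poset $\NC_G$ is the set of noncrossing bonds under inclusion, with least element $\hat0=\emptyset$.

The following elementary fact also appears in~\cite[Proposition 2.1 and proof of Lemma 3.8]{fhs}.

\begin{lem}\label{crossLem}
If $\cl{S}$ is crossing, then $S$ has two crossing edges in different components. In particular, if no two edges of $S$ cross, then $\cl{S}\in\NC_G$.
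\end{lem}

\begin{proof}
Let $ac$ and $bd$ be crossing pairs from different components of $S$. A path in $S$ from $b$ to $d$ avoids $a$ and $c$, so one of its edges, say $f$, steps from one arc between $a$ and $c$ to the other. Thus $f$ crosses $ac$. A path in $S$ from $a$ to $c$ avoids the ends of $f$, so for the same reason one of its edges crosses $f$.
\end{proof}

\begin{definition}[\cite{fhs}]
The graph $G$ is \emph{crossing closed} if, for any two crossing edges $e$ and $f$, the family of connected induced subgraphs containing both has exactly one minimal member. This member is written $J(e,f)$.
\end{definition}

By finiteness, every member of that family contains $J(e,f)$. Applying this to a component of $H$, we see that in a crossing closed graph
\begin{equation}\label{JEq}
H\in\NC_G \text{ and } e,f\in H \text{ cross} \implies E(J(e,f))\subseteq H.
\end{equation}

The lattice criterion of~\cite{fhs} is not used anywhere below. Since it explains the definition, we include a condensed form of its proof.

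\begin{thm}[{\cite[Theorem 2.6]{fhs}}]
The poset $\NC_G$ is a lattice exactly when $G$ is crossing closed, and in that case meets are intersections.
\end{thm}

\begin{proof}
Let $e$ and $f$ be crossing edges. The edge set of a connected induced subgraph is a noncrossing bond, and a noncrossing bond containing $e$ and $f$ has a component containing both. So the minimal upper bounds of $\{e\}$ and $\{f\}$ in $\NC_G$ are the minimal connected induced subgraphs containing $e$ and $f$. In a lattice there is exactly one.

Conversely, let $G$ be crossing closed. By \eqref{JEq} and Lemma~\ref{crossLem}, $\NC_G$ consists of the bonds that contain $J(e,f)$ whenever they contain crossing edges $e$ and $f$. This family includes $E(G)$ and is closed under intersection.
\end{proof}

\section{The M\"obius Function and Characteristic Polynomial}\label{mobSec}

The \emph{M\"obius function} of a finite poset $P$ with $\hat0$ is the unique function $\mu$ such that $\sum_{y\le x}\mu(y)$ equals $1$ for $x=\hat0$ and $0$ for all other $x$. When $P$ is graded, write $\rho(x)$ for the common length of the saturated chains from $\hat0$ to $x$, and $\rho(P)$ for the length of the maximal chains. The \emph{characteristic polynomial} is then
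$$
\chi(P,t)=\sum_{x\in P}\mu(x)\,t^{\rho(P)-\rho(x)}.
$$

Fix a total order $\unlhd$ on $E(G)$, to which all minima will refer. A \emph{broken circuit} is a set $C\setminus\{\min C\}$, where $C$ is the edge set of a cycle. A \emph{noncrossing NBC set} is a set of edges containing no broken circuit and no two crossing edges. Let $\N$ be the family of these sets. It is closed under taking subsets, and its members are forests.

A bond that contains all but one edge of a cycle contains the whole cycle. Hence the noncrossing NBC sets of a bond $H$, regarded as a graph in its own right, are just the members of $\N$ contained in $H$. Let $\ncnbc_k(H)$ be the number of them with $k$ edges.

Farmer, Hallam, and Smyth work under one of the following two hypotheses.
\begin{enumerate}
\item[(U)] $G$ is \emph{upper crossing closed}: it is crossing closed, and whenever edges $e$ and $f$ cross, some edge of $J(e,f)$ is smaller than both.
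\item[(M)] Whenever $H<H'$ in $\NC_G$ and $e=\min(H'\setminus H)$, the bond $\cl{H\cup\{e\}}$ is noncrossing.
\end{enumerate}
Along with (M) they assume that $\NC_G$ has a $\hat1$, which we will not need in this section.

Their running example already shows the mechanism of our proof. Let $G$ be the $4$-cycle with edges $12\lhd13\lhd24\lhd34$. The members of $\N$ that omit $12$ are
$$
\emptyset,\quad \{13\},\quad \{24\},\quad \{34\},\quad \{13,34\},\quad \{24,34\}.
$$
The edge $12$ crosses nothing and lies in no broken circuit, so the other members are obtained by adding $12$ to these six. Therefore $\sum_{S\in\N}(-1)^{|S|}=0$. The next definition makes the same pairing available inside every noncrossing bond.

\begin{definition}
We call $G$ \emph{upper crossed} with respect to $\unlhd$ if, for every nonempty $H\in\NC_G$, the edge $\min H$ crosses no edge of $H$.
\end{definition}

\begin{thm}\label{mainThm}
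Suppose that $G$ satisfies \textup{(U)} or \textup{(M)} or, more generally, that $G$ is upper crossed with respect to $\unlhd$. Then every $H\in\NC_G$ has
$$
\mu(H)=(-1)^{n-cc(H)}\ncnbc_{n-cc(H)}(H).
$$
If in addition $\NC_G$ is graded, then
$$
\chi(\NC_G,t)=\sum_{k\ge0}(-1)^k\ncnbc_k(G)\,t^{\rho(\NC_G)-k}.
$$
\end{thm}

The cases (U) and (M) give Theorem 3.5 and Theorem 4.4(e) of~\cite{fhs}. Two short lemmas precede the proof.

\begin{lem}\label{hypLem}
Each of \textup{(U)} and \textup{(M)} implies that $G$ is upper crossed.
\end{lem}

\begin{proof}
Suppose that $H\in\NC_G$ and that $e=\min H$ crosses some $f\in H$. Under (U), $H$ contains $J(e,f)$ by \eqref{JEq}, and so it contains an edge smaller than $e$, which is absurd. Under (M), applied to $\{f\}<H$, the bond $\cl{\{e,f\}}$ is noncrossing. But the crossing edges $e$ and $f$ form two different components of it.
\end{proof}

\begin{lem}\label{coneLem}
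Let $G$ be upper crossed, and let $e$ be the least edge of a nonempty $H\in\NC_G$. If $S\in\N$ and $S\subseteq H$, then $S\cup\{e\}\in\N$.
\end{lem}

\begin{proof}
By hypothesis, $e$ crosses no edge of $S$. A broken circuit $C\setminus\{\min C\}$ in $S\cup\{e\}$ would have to contain $e$, giving $\min C\lhd e$. But $\min C\in H$ because $H$ is a bond, and this contradicts the choice of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
By Lemma~\ref{hypLem}, $G$ is upper crossed. For $H\in\NC_G$, put
$$
m(H)=\sum_{S\in\N,\ \cl{S}=H}(-1)^{|S|}.
$$
Every $S\in\N$ has $\cl{S}\in\NC_G$ by Lemma~\ref{crossLem}, so \eqref{closureEq} gives
$$
\sum_{K\in\NC_G,\ K\le H}m(K)=\sum_{S\in\N,\ S\subseteq H}(-1)^{|S|}.
$$
If $H=\hat0$, the right side is $1$. Otherwise Lemma~\ref{coneLem} shows that adding or deleting $\min H$ matches its terms in pairs of opposite sign, so it is $0$. Hence $m=\mu$.

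Each $S\in\N$ is a forest, so $|S|=n-cc(\cl{S})$. If $S\subseteq H$, then \eqref{closureEq} and \eqref{ccEq} show that $\cl{S}=H$ exactly when $|S|=n-cc(H)$. This proves the first formula.

Now let $\NC_G$ be graded, and let $S=\{e_1,\dots,e_k\}\in\N$. The bonds
\begin{equation}\label{chainEq}
\hat0<\cl{\{e_1\}}<\cl{\{e_1,e_2\}}<\cdots<\cl{S}
\end{equation}
are noncrossing by Lemma~\ref{crossLem} and have $n,n-1,\dots,n-k$ components. By \eqref{ccEq} they form a saturated chain, so $\rho(\cl{S})=|S|$. Substituting $\mu=m$ in the definition of $\chi$ yields
$$
\chi(\NC_G,t)=\sum_{S\in\N}(-1)^{|S|}\,t^{\rho(\NC_G)-|S|},
$$
which is the second formula.
\end{proof}

\section{Edge Labelings and Shellability}\label{labelSec}

On the way to the M\"obius function, \cite[Theorem 4.4]{fhs} draws four other conclusions from (M). They are no longer needed for that purpose, but they are of independent interest, and Lemma~\ref{coneLem} shortens their proof too.

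Following Bj\"orner~\cite{bjorner}, give each cover relation $H\cover H'$ the \emph{minimum label} $\min(H'\setminus H)$. The labels along a saturated chain are distinct. We read them from the bottom up and call the chain \emph{increasing} or \emph{decreasing} when they are. A labeling is an \emph{EL-labeling} if each interval has exactly one increasing maximal chain, and that chain is lexicographically smaller than all the others. Bj\"orner~\cite{bjorner} proved that a graded poset with $\hat0$, $\hat1$, and an EL-labeling is shellable. We use this only for the last clause of (b). Our check of the EL property is his argument for geometric lattices.

\begin{thm}[{\cite[Theorem 4.4(a)--(d)]{fhs}}]
Assume that \textup{(M)} holds and that $\NC_G$ has a $\hat1$. Let $X\in\NC_G$.
\begin{enumerate}
\item[(a)] $\NC_G$ is graded, with $\rho(X)=n-cc(X)$.
\item[(b)] The minimum labels form an EL-labeling, and hence $\NC_G$ is shellable.
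\item[(c)] The label set $S$ of a decreasing saturated chain from $\hat0$ to $X$ satisfies $S\in\N$ and $\cl{S}=X$.
\item[(d)] Each $S\in\N$ with $\cl{S}=X$ is the label set of exactly one such chain.
\end{enumerate}
\end{thm}

\begin{proof}
Given $H<H'$, put $e=\min(H'\setminus H)$ and $K=\cl{H\cup\{e\}}$. By (M) we have $K\in\NC_G$, and $cc(K)=cc(H)-1$, so $H\cover K\le H'$. If $H'$ covers $H$, it follows that $H'=K$. Thus every cover is obtained by adding its label and taking the closure, and it lowers $cc$ by one. This proves (a). It also shows that a saturated chain is determined by its bottom element and its labels.

For (b), consider any maximal chain of $[H,H']$. The step at which $e$ enters is labeled $e$, and all other labels are larger. So an increasing chain must begin with $H\cover K$, and so must the lexicographically first chain. All labels in $[K,H']$ exceed $e$, and (b) follows by induction on the length of the interval.

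For (c), let $\hat0=H_0\cover\cdots\cover H_k=X$ have labels $e_1\rhd\cdots\rhd e_k$. Then $H_i=\cl{\{e_1,\dots,e_i\}}$, and $e_i=\min H_i$ because the labels decrease. Lemmas~\ref{hypLem} and~\ref{coneLem} give $\{e_1,\dots,e_i\}\in\N$ by induction on $i$.

For (d), list $S$ as $e_1\rhd\cdots\rhd e_k$. The only candidate is the chain \eqref{chainEq}, which is saturated and gains $e_i$ at its $i$th step. If $\cl{\{e_1,\dots,e_i\}}$ had an edge $g\lhd e_i$, then the path in $\{e_1,\dots,e_i\}$ joining the ends of $g$ would be a broken circuit in $S$. So the $i$th label is $e_i$, as required.
\end{proof}

\section{Families of Graphs}\label{famSec}

Being upper crossed is easy to verify in examples, because crossing edges of a noncrossing bond share a component. It is therefore enough to check that the least edge of each connected induced subgraph $K$ crosses no edge of $K$.

We recall two families from~\cite{fhs}. A graph is \emph{perfectly labeled} if, for each vertex $v$, the neighbors of $v$ that are smaller than $v$ are pairwise adjacent. It is \emph{strongly upper crossed} if any two crossing edges $e$ and $f$ lie in a connected induced subgraph, and in each minimal such subgraph all the other edges precede $e$ and $f$.

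\begin{prop}\label{famProp}
The graph $G$ is upper crossed in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is perfectly labeled, and $\unlhd$ is the lexicographic or colexicographic order.
\item[(b)] $G$ is strongly upper crossed with respect to $\unlhd$.
\item[(c)] The edges involved in crossings form a matching and come after all the other edges.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be a connected induced subgraph with at least one edge. For (a), we use the shortest path argument of~\cite[Lemma 5.4]{fhs}. Take a shortest path in $K$ between its two smallest vertices $a$ and $b$. If the path had interior vertices, the largest would have two smaller neighbors on the path. These would be adjacent, giving a shorter path. So $ab$ is an edge. It is the least edge of $K$, and no edge of $K$ crosses it, since $K$ has no vertex $v$ with $a<v<b$.

For (b) and (c), let $e$ and $f$ be crossing edges of $K$. We must find an edge of $K$ smaller than $e$. In (b), take a third edge of a minimal connected induced subgraph of $K$ containing $e$ and $f$. In (c), take any other edge of $K$ that shares a vertex with $e$.
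\end{proof}

In case (a), this removes the assumption that $\NC_G$ has a $\hat1$ from the NBC formula for $\mu$ in~\cite[Theorem 5.8]{fhs}.

Case (c) contains connected graphs for which no order satisfies (U) or (M). Let $G$ be the $10$-cycle that visits the vertices in the order
$$
1,\ 2,\ 5,\ 6,\ 9,\ 10,\ 3,\ 4,\ 7,\ 8.
$$
Its five \emph{short} edges $\{2i-1,2i\}$ cross nothing. Its five \emph{long} edges
$$
\{2,5\},\quad\{4,7\},\quad\{6,9\},\quad\{1,8\},\quad\{3,10\}
$$
form a matching, and two of them cross exactly when they are cyclically consecutive in this list. So $G$ is upper crossed when the short edges come first.

The paths $4,7,8,1,2,5$ and $2,5,6,9,10,3,4,7$ are both minimal connected induced subgraphs containing $\{2,5\}$ and $\{4,7\}$. Hence $G$ is not crossing closed, and (U) fails. Next, given any order, let $e$ be the least long edge, and let $H$ consist of the short edges and one long edge $f$ that crosses $e$. Then $H<E(G)$ in $\NC_G$ and $e=\min(E(G)\setminus H)$. No short edge meets both $e$ and $f$, so they lie in different components of $H\cup\{e\}$. Thus (M) fails as well.

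\section{An Open Problem}\label{openSec}

Being upper crossed is sufficient for the formulas of Theorem~\ref{mainThm}, but it is not necessary. In the path $1,3,5,2,4$, any two disjoint edges cross. Every edge is crossed, so no order makes this graph upper crossed. Its nonempty noncrossing bonds are its subpaths, on which $\mu$ equals $-1$, $1$, or $0$ according as the subpath has one, two, or more edges. These values agree with the formula.

\begin{question}
Is there a structural description of the pairs $(G,\unlhd)$ for which the first formula of Theorem~\ref{mainThm} holds at every $H\in\NC_G$?
\end{question}

\begin{thebibliography}{9}

\bibitem{bjorner}
A.~Bj\"orner, Shellable and Cohen--Macaulay partially ordered sets, \emph{Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem{bs}
A.~Blass and B.~E. Sagan, M\"obius functions of lattices, \emph{Adv. Math.} 127 (1997), 94--123.

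\bibitem{brylawski}
T.~Brylawski, The broken-circuit complex, \emph{Trans. Amer. Math. Soc.} 234 (1977), 417--433.

\bibitem{dt}
K.~Dohmen and M.~Trinks, An abstraction of Whitney's broken circuit theorem, \emph{Electron. J. Combin.} 21(4) (2014), P4.32.

\bibitem{fh}
C.~M. Farmer and J.~Hallam, The noncrossing bond poset of a graph, \emph{S\'em. Lothar. Combin.} 82B (2019), Article 62.

\bibitem{fhs}
C.~M. Farmer, J.~Hallam, and C.~Smyth, The noncrossing bond poset of a graph, \emph{Electron. J. Combin.} 27(4) (2020), P4.37. Statement numbers refer to the arXiv version of December 2020.

\bibitem{kreweras}
G.~Kreweras, Sur les partitions non crois\'ees d'un cycle, \emph{Discrete Math.} 1 (1972), 333--350.

\bibitem{rota}
G.-C. Rota, On the foundations of combinatorial theory I. Theory of M\"obius functions, \emph{Z. Wahrscheinlichkeitstheorie} 2 (1964), 340--368.

\bibitem{whitney}
H.~Whitney, A logical expansion in mathematics, \emph{Bull. Amer. Math. Soc.} 38 (1932), 572--579.

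\end{thebibliography}

\end{document}
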